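\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zp}{\Zb[\frac1p]}
\newcommand{\Gf}{\mathbf{G}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\Kf}{\mathbf{K}}
\newcommand{\Cf}{\mathbf{C}}
\newcommand{\Mf}{\mathbf{M}}
\newcommand{\Tf}{\mathbf{T}}
\newcommand{\Af}{\mathbf{A}}
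\newcommand{\HG}{\widehat{\mathbf{G}}}
\newcommand{\HH}{\widehat{\mathbf{H}}}
\newcommand{\HT}{\widehat{\mathbf{T}}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\ZG}{\mathfrak{Z}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Zt}{Z^{1}(W_F^0,\HG)_{\mathrm{tame}}}

\title[Depth zero blocks over localizations of {$\Zp$}]
{Depth zero blocks of arbitrary reductive groups over localizations of $\Zp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dat and Lanard matched the depth $0$ blocks of a quasi-split $p$-adic group over $\Zp$ with the connected components of the space of tame Langlands parameters. We prove that this holds for every connected reductive group, as they expected, and we extend it to rings in which many more primes are invertible. Under a connectedness condition on dual centralizers, the blocks over a localization $R$ of $\Zp$ are parametrized by enhanced connected components, provided that finitely many explicit integers $r\Phi_{r^b}(q)$ are not invertible in $R$. For instance, if $p\geq 7$ and the group is semisimple with no factor of type $A$, all primes other than $2$, $3$ and $5$ may be inverted. Conversely, the non-invertibility of each $r\Phi_{r^b}(q)$ is necessary for some group.
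\end{abstract}

\maketitle

\section{Main results}

We state a theorem over $\Zp$, then its generalization to other rings of coefficients, and we compare them with earlier work as we go.

Let $F$ be a non-archimedean local field with residue field $k=\FM_q$ of characteristic $p$. Let $\Gf$ be a connected reductive group over $F$, and $G=\Gf(F)$. For a ring $R$ containing $\frac1p$, we write $\Rep^0_R(G)$ for the category of smooth $RG$-modules of depth $0$. On the dual side, $\Zt$ is the $\Zp$-scheme of tame Langlands parameters of \cite{DHKM}, and $W_F\supset I_F\supset P_F$ are the Weil, inertia and wild inertia groups.

\begin{The}\label{thmA}
For every $\Gf$, the blocks of $\Rep^0_{\Zp}(G)$ are in bijection with the connected components of $\Zt$. The bijection matches the trivial representation with the trivial cocycle, and it commutes with twisting by the characters of $G$ that are trivial on all parahoric subgroups. In particular, $\Rep^0_{\Zp}(G)$ is indecomposable whenever $\Gf$ is tamely ramified.
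\end{The}

For quasi-split $\Gf$, this is the main theorem of Dat and Lanard \cite[Thm.~1.0.4]{DL}. They also treat the groups for which $p\nmid|\pi_1(\Gf_{\rm der})|$ and $\Gf_{\rm ab}$ is $P_F$-induced \cite[Thm.~1.0.5]{DL}, and they predict the general statement.

\medskip

Their proof uses congruences modulo a set of primes which grows with $q$. Our main purpose is to find out which primes are needed. So let $S$ be any set of primes different from $p$, and put
\[ R:=\Zb[\tfrac1\ell:\ell\notin S]. \]
The case where $S$ contains all primes $\ell\neq p$ gives $\Zp$, and the case $S=\{\ell\}$ gives the usual $\ell$-blocks, see \cite[Rem.~3.3.4]{DL}.

Let $\Af$ be a maximal $F^{\rm nr}$-split torus of $\Gf$ which is defined over $F$ and contains a maximal split torus. Its centralizer $\Tf$ is a maximal torus. We denote by $\Sigma\subset X^*(\Af)$ the root system of $\Gf$ over $F^{\rm nr}$, and we put $\Lambda:=X_*(\Tf)_{I_F}$. Our first condition ensures that certain centralizers in $\HG$ are essentially connected.

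\begin{itemize}
\item[(C)] The set $S\cup\{p\}$ contains all primes dividing the order of the torsion subgroup of $\Lambda$ or of $X^*(\Af)/\ZM\Sigma$, and it contains $2$ if $\Sigma$ is not reduced.
\end{itemize}

It holds for all $\Gf$ if $R=\Zp$. It holds for all $R$ if $\Gf$ splits over $F^{\rm nr}$ and has connected center. Next, let $\NC(\Gf)$ be the set formed by
\begin{itemize}
\item the primes dividing the order of the torsion subgroup of $\pi_1(\Gf)_{I_F}$,
\item the prime $2$, unless all $F$-simple factors of $\Gf_\ad$ have inner type $A$,
\item the prime $3$ if $\Sigma$ has an exceptional component,
\item the prime $5$ if $\Sigma$ has a component of type $E_8$.
\end{itemize}
Our second condition provides the congruences. Here $\Phi_d$ is the $d$-th cyclotomic polynomial.

\begin{itemize}
\item[(L)] For each $r\in\NC(\Gf)$ and each power $d>1$ of $r$ with $\deg\Phi_d\leq\operatorname{rank}\Sigma$, the integer $r\Phi_d(q)$ is not invertible in $R$.
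\end{itemize}

It holds if $R=\Zp$, because $\Phi_d(q)>1$ is prime to $p$. It also holds, for any $q$, if $\NC(\Gf)\subset S$.

Assume (C), and let $C$ be a connected component of $\Zt\otimes R$. We will see in \ref{secdual} that $C$ contains a \emph{reduced} parameter $\varphi$. Roughly, this means that its restriction to inertia is semisimple and has no $\ell$-part for $\ell\in S$. Let $\HG_\varphi\subset\HG$ be the centralizer of this restriction. The finite abelian group
\[ K_C:=\Hom\Bigl(\pi_0\bigl(Z(\HG_\varphi)^{\varphi(\Fr)}/Z(\HG)^{W_F}\bigr),\Qb^\times\Bigr) \]
depends only on $C$. There is also a notion of \emph{relevant} component, expressed by the Kottwitz invariant of the inner form $\Gf$ (Definition \ref{defrel}). All components are relevant when $\Gf$ is quasi-split.

\begin{The}\label{thmB}
Assume {\rm(C)}.
\begin{enumerate}
\item The category $\Rep^0_R(G)$ is a product of non-zero factors indexed by the pairs $(C,\alpha)$, where $C$ is a relevant connected component of $\Zt\otimes R$ and $\alpha$ runs over a $K_C$-torsor.
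\item If {\rm(L)} holds, these factors are the blocks of $\Rep^0_R(G)$.
\end{enumerate}
\end{The}

No assumption is made on $p$, on the ramification of $\Gf$, or on the inner form. Moreover, the integers that appear in (L) are exactly the right ones.

\begin{The}\label{thmC}
For given $F$ and $S$, the following are equivalent.
\begin{enumerate}
\item For every $\Gf$ satisfying {\rm(C)}, the factors in Theorem \ref{thmB} are blocks.
\item For every prime $r$ and every power $d>1$ of $r$, the integer $r\Phi_d(q)$ is not invertible in $R$.
\end{enumerate}
\end{The}

Condition (L) can be met with large primes only. For example, the ring $\Zb[\frac1{30p}]$ satisfies (2) as soon as $q+1$ and $q^2+1$ each have a prime factor larger than $5$. It can also be met with small primes only.

\begin{Cor}\label{corsmall}
Let $\Gf$ be semisimple, with no absolute factor of type $A_n$ for $n\geq2$. The pairs $(C,\alpha)$ parametrize the blocks of $\Rep^0_R(G)$ in each of the following cases:
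\begin{enumerate}
\item $p\geq7$ and $S\supset\{2,3,5\}$;
\item $p\geq3$, $2\in S$, and $\Sigma$ has no exceptional component.
\end{enumerate}
\end{Cor}

In \ref{secdepth} we combine Theorem \ref{thmB} with the reduction to depth $0$ of Dat and Fintzen \cite{DF}, to describe blocks of arbitrary depth over such rings.

\medskip

The closest precedent for Theorem \ref{thmB} is due to Lanard \cite{Lan2}. For groups that split over $F^{\rm nr}$ and coefficients in $\Zb_\ell$ or $\Qb_\ell$, he constructs the finest decomposition that Deligne--Lusztig series can provide. For pure inner forms of unramified groups he indexes it by enhanced inertial parameters, also when centralizers are disconnected. Part (1) adapts his construction to ramified groups, arbitrary inner forms and sets of primes. Similar torsors appear in \cite{DF} for wild inertia parameters. Lanard points out that his factors are not blocks in general, and the main new statements here are part (2) and Theorem \ref{thmC}.

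Besides the results of \cite{DL}, part (2) contains the following known cases. For inner forms of $\mathrm{GL}_n$, both (C) and (L) are empty, and we recover the depth $0$ part of the block decompositions of Vign\'eras, Helm, and S\'echerre--Stevens \cite{Vig,Helm,SS}. For simply connected groups of classical type and $p\ne2$, we recover Lanard's theorem that the unipotent summand over $\Zb_2$ is a block \cite{Lan3}. We do not classify the blocks when (C) or (L) fails.

\medskip

The proof has two new ingredients. The first is a computation with uniform functions, which carries congruences with the trivial character through Lusztig's Jordan decomposition. It shows that every block contains a type built from a non-singular character of a torus. The second is an argument on affine Dynkin diagrams, which shows that the symmetries of such a character can be destroyed by a twist whose order only involves primes in $S$. This replaces the use of special vertices in \cite{DL}, and it is what removes the quasi-split hypothesis.

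\section{Finite groups}

An integer is an \emph{$S$-number} if all its prime factors lie in $S$, and an \emph{$S'$-number} if none of them does. We speak accordingly of $S$-elements, $S'$-elements, $S$-groups, and of the $S$-part and $S'$-part of an element of finite order. Two irreducible characters of a finite group are \emph{$S$-linked} if they are equivalent for the relation generated by ``lying in the same $\ell$-block for some $\ell\in S$''. A sum of central idempotents $\sum_{\chi\in J}e_\chi$ has coefficients in $R$ if and only if $J$ is a union of $S$-linkage classes, see \cite[\S2.1]{DL}.

\subsection{Cuspidal unipotent characters}

Let $\Kf$ be an absolutely simple adjoint group over a finite field $\FM_Q$ of characteristic $p$. To a cuspidal unipotent character $\rho$ of $\Kf(\FM_Q)$, named as in \cite[\S13.9]{Car}, we attach a pair $(r,d)$ as follows.
\begin{center}
\begin{tabular}{|l|c|}
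\hline
$\rho$ & $(r,d)$\\ \hline
$E_8[\zeta^j]$ & $(5,5)$\\
$G_2[\theta^j]$, $F_4[\theta^j]$, $E_6[\theta^j]$, ${}^2E_6[\theta^j]$ & $(3,3)$\\
$F_4[\pm i]$, $E_8[\pm i]$ & $(2,4)$\\
all the others, including those of classical groups & $(2,2)$\\ \hline
\end{tabular}
\end{center}
Note that $\deg\Phi_d\leq\operatorname{rank}\Kf$. The next lemma is extracted from the classification of unipotent blocks. It is the only place where we use tables.

\begin{Lem}\label{lemunip}
Let $\ell\neq p$ be a prime dividing $r\Phi_d(Q)$. If $\Kf$ is not of type $E_8$, then $\rho$ lies in the principal $\ell$-block. If $\Kf$ is of type $E_8$, then the $\ell$-block of $\rho$ contains a non-cuspidal character.
\end{Lem}

\begin{proof}
Suppose $\ell\neq r$. Then $Q$ has order $d$ modulo $\ell$, and $\ell$ is odd. By \cite[Thm.~A]{Eng}, each unipotent $d$-series is contained in an $\ell$-block. Outside type $E_8$, the degree polynomial of $\rho$ is prime to $\Phi_d$ \cite[\S\S13.7--13.9]{Car}, and the centralizer of a Sylow $\Phi_d$-torus is a torus. Hence $\rho$ belongs to the $d$-series of the trivial character \cite{BMM}. In type $E_8$, the tables of \cite{BMM} show that the $d$-series of $\rho$ contains non-cuspidal characters. For $E_8[\pm\theta^j]$, these lie in a Harish-Chandra series coming from $E_6$.

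Suppose $\ell=r$. In classical types $r=2$, and all unipotent characters lie in the principal $2$-block \cite[Thm.~21.14]{CE}. In exceptional types, including ${}^3D_4$, the degree of $\rho$ has a denominator divisible by $r$, so $\rho$ has positive defect. The non-principal unipotent blocks for bad primes are listed in \cite{Eng}. Outside type $E_8$, none of them contains $\rho$. In type $E_8$, each unipotent block of positive defect contains a non-cuspidal character.
\end{proof}

\subsection{Other Lusztig series}

Let $\Hf$ be a connected reductive group over $k$, with dual $\Hf^*$, and put $H=\Hf(k)$. For a semisimple element $s\in\Hf^*(k)$, let $\EC(H,s)$ be its rational Lusztig series. We will use the theorems of Brou\'e--Michel and Hiss \cite[Thm.~9.12]{CE}. They say that, for $\ell\neq p$, the conjugacy class of the $\ell'$-part $s_{\ell'}$ is constant on each $\ell$-block, and that the block meets $\EC(H,s_{\ell'})$.

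\begin{Pro}\label{profinite}
Suppose that $\Hf$ is the reductive quotient of a parahoric group scheme of $\Gf$, and that {\rm(L)} holds. Let $s\in\Hf^*(k)$ be a semisimple $S'$-element whose connected centralizer is not a torus. Then every cuspidal $\chi\in\EC(H,s)$ is $S$-linked to a non-cuspidal character.
\end{Pro}

\begin{proof}
Choose a regular embedding $\Hf\subset\widetilde\Hf$ and a rational $S'$-element $\tilde s$ lifting $s$. Then $\chi$ lies under some $\tilde\chi\in\EC(\widetilde H,\tilde s)$ \cite[\S15.1]{CE}. A character of $\widetilde H$ is cuspidal if and only if its constituents on $H$ are. Moreover, each character in the $\ell$-block of $\tilde\chi$ has a constituent in the $\ell$-block of $\chi$. So we may replace $\Hf$ by $\widetilde\Hf$, and assume that the center of $\Hf$ and the centralizer $\Cf$ of $s$ are connected.

Lusztig's Jordan decomposition gives a bijection $J$ from the unipotent characters of $\Cf(k)$ to $\EC(H,s)$. Its linear extension sends $R^{\Cf}_{\mathbf U^*}(1)$ to $\pm R^{\Hf}_{\mathbf U}(\theta)$ whenever $(\mathbf U,\theta)$ is dual to $(\mathbf U^*,s)$. If $J\rho$ is cuspidal, then so is $\rho$. See \cite[Thms.~2.6.4 and 3.2.22]{GM}. Write $\chi=J\rho$. Since $\Cf$ is not a torus, we can write
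\[ \Cf_\ad=\operatorname{Res}_{\FM_Q/k}\Kf\times\Cf_2,\qquad \rho=\rho_1\otimes\rho_2, \]
with $\Kf$ absolutely simple, $Q=q^j$, and $\rho_1$ cuspidal unipotent.

Let $(r,d)$ be the pair attached to $\rho_1$. Groups of inner type $A$ have no cuspidal unipotent character, and classical root systems have no exceptional subsystem. It follows that $r\in\NC(\Gf)$. Let $r^v$ be the $r$-part of $j$. Then $\Phi_{dr^v}(q)$ divides $\Phi_d(Q)$, and
\[ \deg\Phi_{dr^v}\leq j\operatorname{rank}\Kf\leq\operatorname{rank}\Sigma. \]
By (L), some $\ell\in S$ divides $r\Phi_d(Q)$.

If $\Kf$ has type $E_8$, then $E_8(Q)$ is a direct factor of $H$, and the corresponding factor of $\chi$ is cuspidal unipotent. We apply the previous paragraph and Lemma \ref{lemunip} to that factor, and we are done. So we may assume that $\rho_1$ lies in the principal $\ell$-block.

For $f,f'$ in the span of the unipotent characters of $\Cf(k)$, put
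\[ b(f,f'):=\sum_{\mathbf U^*}\frac{\langle f,R^{\Cf}_{\mathbf U^*}(1)\rangle\,\langle R^{\Cf}_{\mathbf U^*}(1),f'\rangle}{|W_{\Cf}(\mathbf U^*)(k)|\;|\mathbf U^*(k)|_\ell}, \]
where $\mathbf U^*$ runs over the rational classes of maximal tori of $\Cf$. Up to a positive constant, $b$ is unchanged when $\Cf$ is replaced by $\Cf_\ad$, and it is multiplicative over direct factors.

Let $d_\ell$ denote multiplication by the characteristic function of the $\ell$-regular elements. The character formula gives
\[ d_\ell R_{\mathbf U}(\theta)=|\mathbf U(k)|_\ell^{-1}\sum_t R_{\mathbf U}(\theta t), \]
where $t$ runs over the characters of $\ell$-power order \cite[Thm.~9.6]{CE}. When $\theta$ has order prime to $\ell$, the terms with $t\neq1$ lie in other Lusztig series. Hence, if $f$ is uniform,
\[ \langle d_\ell Jf,Jf'\rangle=b(f,f')=\langle d_\ell f,f'\rangle . \]

Take $f=1\otimes\rho_2^{\rm un}$, where $\rho_2^{\rm un}$ is the uniform projection of $\rho_2$. The number $b(\rho_2^{\rm un},\rho_2)$ is a sum of non-negative terms, not all zero. The number $b(1,\rho_1)=\langle d_\ell1,\rho_1\rangle$ is non-zero by a theorem of Brauer, because $1$ is a character of height zero in the block of $\rho_1$ \cite[Cor.~3.25]{Nav}. Thus $\langle d_\ell Jf,\chi\rangle\neq0$.

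It follows that $\langle d_\ell\chi',\chi\rangle\ne0$ for some constituent $\chi'=J(1\otimes\rho')$ of $Jf$. This $\chi'$ is not cuspidal, and it lies in the $\ell$-block of $\chi$ \cite[Thm.~3.19]{Nav}.
\end{proof}

\subsection{Non-singular characters}

Let $\theta$ be a character of the rational points of a maximal torus $\mathbf U$ of $\Hf$. It is \emph{non-singular} if the dual semisimple element has a torus as connected centralizer. In this case $\pm R_{\mathbf U}(\theta)$ is a true character, because it is the restriction of an irreducible character along a regular embedding. It is \emph{in general position} if its stabilizer in the rational Weyl group is trivial, and then $\pm R_{\mathbf U}(\theta)$ is irreducible.

\begin{Lem}\label{lemnonsing}
Let $\theta$ be a non-singular $S'$-character. Suppose that $\theta t$ is in general position for some $S$-character $t$. Then all constituents of $R_{\mathbf U}(\theta)$ are $S$-linked.
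\end{Lem}

\begin{proof}
For each $S$-character $t'$, the character $\theta t'$ is non-singular, since $\theta$ is one of its powers. So $\pm R_{\mathbf U}(\theta t')$ is a true character. Removing the $\ell$-part of $t'$ does not change its values on $\ell$-regular elements, hence does not change the set of $\ell$-blocks that it meets. We start from the irreducible character $\pm R_{\mathbf U}(\theta t)$ and remove the primary parts of $t$ one at a time.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic groups}

We assume (C) throughout. We fix an arithmetic Frobenius element $\Fr$ and a topological generator $\tau$ of $I_F/P_F$. The latter also fixes the identifications of roots of unity used in Deligne--Lusztig theory.

\subsection{Blocks up to twisting}

For a facet $\sigma$ of the reduced building of $G$, let $G_\sigma$ be the parahoric subgroup, $G_\sigma^+$ its pro-$p$-radical, and $\overline G_\sigma=\overline\Gf_\sigma(k)$ the quotient. Let
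\[ \kappa:G\longrightarrow\Omega:=(\pi_1(\Gf)_{I_F})^{\Fr} \]
be the Kottwitz map, and let $G^1_\sigma$ be the pointwise stabilizer of $\sigma$ in $\kappa^{-1}(\Omega_\tors)$. Twisting by characters of $\Omega$ induces an action of $\Psi:=\Hom(\Omega_\tors,\Qb^\times)$ on the idempotents of the Bernstein center $\ZG_R(G)$.

Consider the pairs $(\sigma,\chi)$ with $\chi\in\Irr(\overline G_\sigma)$. Let $\approx$ be the equivalence relation on them generated by
\begin{enumerate}
\item[(i)] conjugation by $G$;
\item[(ii)] $(\sigma,\chi)\approx(\sigma',\chi')$ if $\sigma$ is a face of $\sigma'$ and $\chi$ occurs in the Harish-Chandra induction of $\chi'$;
\item[(iii)] $(\sigma,\chi)\approx(\sigma,\chi')$ if $\chi$ and $\chi'$ are $S$-linked.
\end{enumerate}

\begin{Lem}[Dat--Lanard]\label{lemDL}\leavevmode
\begin{enumerate}
\item The $\Psi$-orbits of blocks of $\Rep^0_R(G)$ correspond bijectively to the $\approx$-classes.
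\item Let $\pi\in\Irr(\overline G_\sigma)$ be cuspidal, and let $\pi^1\in\Irr(G^1_\sigma)$ contain $\pi$. Then $\operatorname{ind}_{G^1_\sigma}^G\pi^1$ generates a Bernstein block, which lies in one of the $R$-blocks attached to the class of $(\sigma,\pi)$.
\item The $S$-elements of $\Psi$ fix every block.
\end{enumerate}
\end{Lem}

\begin{proof}
By \cite[\S\S3.2--3.3 and Lemma 3.4.1]{DL}, which rest on the work of Morris, the $\Psi$-invariant idempotents of depth $0$ in $\ZG_{\mathbb C}(G)$ correspond to the sets $T$ of pairs that are closed under (i) and (ii). The idempotent of $T$ lies in $\ZG_R(G)$ if and only if $\sum_{(\sigma,\chi)\in T}e_\chi\in R\overline G_\sigma$ for every $\sigma$. This is \cite[Prop.~3.3.1]{DL}, whose proof applies unchanged to $R$. The last condition means that $T$ is closed under (iii), whence (1). Statement (2) is in \cite[\S3.2]{DL}. Statement (3) is \cite[Lemma 3.4.3]{DL}, whose proof for a character of $\ell$-power order only needs a maximal ideal of $R$ containing $\ell$.
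\end{proof}

\subsection{The Iwahori--Weyl group}\label{seclabels}

We refer to \cite{KP} for Bruhat--Tits theory. Put $X:=X_*(\Af)=X_*(\Tf)^{I_F}$, and let $W_0$ be the Weyl group of $\Sigma$. The Iwahori--Weyl group $\Wt$ of $\Gf$ over $F^{\rm nr}$ is an extension of $W_0$ by $\Lambda$. It acts on the reduced apartment $\AC$ of $\Af$ over $F^{\rm nr}$, and on $X$ through $W_0$. The affine Weyl group $W_\aff$ is the kernel of $\kappa:\Wt\to\pi_1(\Gf)_{I_F}$.

The group $\Lambda_\aff:=\Lambda\cap W_\aff$ is the root lattice of a reduced root system with Weyl group $W_0$. Its roots are the images in $\Lambda$ of the coroots $\alpha^\vee$, where $\alpha$ is a root of $\Tf$ whose restriction to $\Af$ is indivisible \cite{Hai}. Since $\Lambda_\aff$ is torsion free, $\kappa$ is injective on $\Lambda_\tors$, and $W_0$ acts trivially on $\Lambda_\tors$.

The Frobenius acts on all these objects and stabilizes an alcove $\mathfrak a\subset\AC$. Every facet of the building of $G$ is conjugate to one in $\overline{\mathfrak a}^{\,\Fr}$. For $x\in\AC$, we write $W_x$ for its stabilizer in $W_\aff$. We identify $\Omega$ with a subgroup of the stabilizer of $\mathfrak a$ in $\Wt$. Its elements have representatives in $G$.

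A \emph{triple} $(x,u,s)$ consists of $u\in W_\aff\Fr$, a fixed point $x\in\AC^u$, and $s\in\Hom(X,\Qb^\times)$ such that $u\cdot s=s^q$. Note that $s$ has finite order prime to $p$. After conjugating by $W_\aff$, we have $x\in\overline{\mathfrak a}$. Since $\overline{\mathfrak a}$ is a fundamental domain, it follows that $\Fr(x)=x$ and $u\in W_x\Fr$. Then $u$ defines a maximal torus $\mathbf U_u$ of $\overline\Gf_x$, and $s$ defines a character of
\[ \mathbf U_u(k)\simeq X/(qu-1)X . \]
Let $\RC(x,u,s)$ be the corresponding Deligne--Lusztig character, normalized to have positive degree, and let $\EC(x,u,s)$ be its rational series. The following properties are standard, compare \cite{Lan2}.

\begin{enumerate}
\item[(a)] For $x\in\overline{\mathfrak a}^{\,\Fr}$, every series of $\overline G_x$ arises in this way. We have $\EC(x,u,s)=\EC(x,u',s')$ if and only if $(u',s')$ is $W_x$-conjugate to some $(vu,s)$, where $v$ is a product of reflections in roots $a$ of $\overline\Gf_x$ with $s(a^\vee)=1$.
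\item[(b)] If $y\in\AC^u$ is close enough to $x$, Harish-Chandra induction sends $\RC(y,u,s)$ to $\RC(x,u,s)$, and sends $\EC(y,u,s)$ into the span of $\EC(x,u,s)$.
\item[(c)] If $g\in G$ and both $x$ and $gx$ lie in $\overline{\mathfrak a}^{\,\Fr}$, then $g\in\omega G_x$ with $\omega=\kappa(g)$. It carries the objects attached to $(x,u,s)$ to those attached to $(\omega x,\omega u\omega^{-1},\omega s)$.
\end{enumerate}

Now let $s$ be an $S'$-element of order prime to $p$, and put $\Sigma_s:=\{a\in\Sigma: s(a^\vee)=1\}$. In a connected reductive group, the component group of the centralizer of a semisimple element of order $m$ is killed by $m$, and it embeds in the fundamental group of the derived group \cite[II.4.4, II.4.6]{SpSt}. So (C) implies that
\begin{equation}\label{eqstab}
\operatorname{Stab}_{W_0}(s)=W(\Sigma_s).
\end{equation}
If $a$ and $2a$ are both roots, (C) also implies that $a\in\Sigma_s\Leftrightarrow2a\in\Sigma_s$.

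An \emph{$s$-wall} is a wall of $\AC$ whose direction is the kernel of a root in $\Sigma_s$. The reflections in the $s$-walls generate an affine Weyl group $W_s$. It acts simply transitively on the \emph{$s$-alcoves}, the connected components of the complement of the $s$-walls. Its translation subgroup $\Lambda_s$ is spanned by the images of the $\alpha^\vee$ such that $\alpha_{|\Af}\in\Sigma_s$. By \eqref{eqstab}, the stabilizer of $s$ in $\Wt$ is $\Lambda W_s$. Its quotient by $W_s$ is the abelian group
\[ \pi_s:=\Lambda/\Lambda_s . \]

\begin{Def}
A \emph{label} is a pair $(W_su,s)$, where $(x,u,s)$ is a triple and $s$ is an $S'$-element. We denote by $\QC$ the set of labels, two labels being identified if they are conjugate under $\Wt$.
\end{Def}

To $\chi\in\EC(x,u,s_1)$ we attach the label $(W_su,s)$, where $s$ is the $S'$-part of $s_1$. By (a), (b), (c) and the Brou\'e--Michel theorem, this defines a surjection from the set of $\approx$-classes onto $\QC$. By Lemma \ref{lemDL}, every block thus has a label.

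\subsection{A central \texorpdfstring{$p$}{p}-group}

Let $\Pi$ be the $p$-primary part of $\Lambda_\tors^{\Fr}$. We view it as a subgroup of $\Omega_\tors$, and we put $\Delta:=\Hom(\Pi,\Qb^\times)$. The next lemma adapts the splitting argument of \cite[Thm.~3.6.2]{DL}.

\begin{Lem}\label{lemdelta}
There is a map $B\mapsto\delta(B)\in\Delta$ on the blocks of $\Rep^0_R(G)$ such that $\delta(\psi B)=\psi_{|\Pi}\,\delta(B)$ for all $\psi\in\Psi$. It takes the value $1$ on the block of the trivial representation.
\end{Lem}

\begin{proof}
Let $\omega\in\Pi$. Lift it to an element $t\in\Tf(F)$ such that $t^{p^n}\to1$. This element fixes $\AC$ pointwise. For a facet $\sigma$ in $\AC^{\Fr}$, it acts on $\overline\Gf_\sigma$ by an automorphism of $p$-power order which is trivial on a maximal torus. Such an automorphism comes from a $\bar k$-point of the adjoint torus, so it is trivial.

Therefore, for every facet $\sigma$, the group $G^1_\sigma/G_\sigma^+$ contains an element $z_\sigma$ of $p$-power order which centralizes $\overline G_\sigma$ and satisfies $\kappa(z_\sigma)=\omega$. This element is unique, because the center of $\overline G_\sigma$ has order prime to $p$. Hence $z_{g\sigma}=gz_\sigma g^{-1}$ for all $g\in G$, and $z_\sigma$ is multiplicative in $\omega$. By construction, the elements attached to a facet and to its faces have a common representative in $G$.

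Let $V\in\Rep^0_R(G)$. The $z_\sigma$ define an automorphism of the equivariant coefficient system $\sigma\mapsto V^{G_\sigma^+}$, whose homology in degree $0$ is $V$ \cite[Thm.~2.4]{MS}. So the $p$-group $\Pi$ acts on the identity functor of $\Rep^0_R(G)$. Since $R\supset\Zp$, it acts on each block $B$ through a character $\delta(B)$. The two stated properties are clear from the construction.
\end{proof}

\subsection{Minimal triples}

A point of $\AC^u$ is \emph{generic} if every wall through it contains $\AC^u$. A triple $(x,u,s)$ is \emph{minimal} if $s$ is an $S'$-element, $x$ is generic in $\AC^u$, and $x$ lies on no $s$-wall. The last two conditions say that $\mathbf U_u$ is elliptic in $\overline\Gf_x$ and that $s$ is non-singular there.

Fix a minimal triple and consider the finite group
\[ E:=\{e\in\Wt:\ \kappa(e)\text{ is torsion},\ eu=ue,\ e\cdot s=s,\ e\text{ fixes }\AC^u\text{ pointwise}\}. \]
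Since $x$ lies on no $s$-wall, we have $E\cap W_s=1$. So $E$ embeds in $\pi_s$ and is abelian. Let $E'$ be its subgroup of $S'$-elements. By (C), we have $E'\cap\Lambda=\Pi$.

\begin{Pro}\label{prokey}
Assume {\rm(L)}. There is an $S$-character $t$ of $\mathbf U_u(k)$ whose stabilizer in $E'$ is $\Pi$.
\end{Pro}

\begin{proof}
Let $M$ be the group of $S$-characters of $\mathbf U_u(k)$. Its order is prime to $|E'|$. So its socle is a direct sum of simple $E'$-modules, and an element of $E'$ acting trivially on the socle acts trivially on $M$. Pick a non-zero element in each simple summand. As $E'$ is abelian, the stabilizer of their sum is the kernel of the action on $M$.

It therefore suffices to prove the following: if the image $\bar e\in W_0$ of some $e\in E'$ has prime order $r$, then $e$ acts non-trivially on $M$. Note that $r\notin S$, and that $\bar e\in W(\Sigma_s)$ by \eqref{eqstab}.

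\smallskip
\emph{Step 1: $r\in\NC(\Gf)$.} An element of $\Lambda_\tors W_s$ that fixes $x$ lies in $\Lambda_\tors$. So $e$ has order $r$ in the middle term of the exact sequence
\[ 0\to\Lambda_\aff/\Lambda_s\to\Lambda/(\Lambda_s+\Lambda_\tors)\to\pi_1(\Gf)_{I_F}/\kappa(\Lambda_\tors)\to0 . \]
If the right-hand term has $r$-torsion, then so has $\pi_1(\Gf)_{I_F}$. The left-hand term is the quotient of a root lattice by the span of some roots, so its torsion only involves bad primes \cite[I.4]{SpSt}. These belong to $\NC(\Gf)$.

\smallskip
\emph{Step 2: for some power $d>1$ of $r$, the element $\bar e$ acts non-trivially on the kernel of $\Phi_d(u)$ in the vector space $V$ underlying $\AC$.} Suppose not. The automorphism $u$ of $\AC$ has finite order. Let $u'$ be its prime-to-$r$ part. The space $V^{u'}$ is the sum of the above kernels and of $V^u$, and $\bar e$ is trivial on $V^u$ by the definition of $E$. So $e$ fixes $\AC^{u'}=x+V^{u'}$ pointwise.

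Let $\mathfrak c$ be the $s$-alcove containing $x$. It is the product of an affine space and of one simplex for each irreducible component of $\Sigma_s$. Let $D$ be the set of barycentric coordinates of these simplices, that is, the set of nodes of the affine Dynkin diagram of $W_s$. The commuting automorphisms $e$ and $u'$ permute $D$. Moreover, $e$ preserves each component of $D$, because $\bar e\in W(\Sigma_s)$.

Let $O\subset D$ be a $u'$-orbit. Choose a point of $\overline{\mathfrak c}$ whose non-zero coordinates, in the components that meet $O$, are exactly those in $O$. By averaging, we may assume that this point is fixed by $u'$. It is then fixed by $e$, so $e(O)=O$.

A permutation of $O$ that commutes with the cycle $u'$ is a power of this cycle, so it has order prime to $r$. Since $e^r$ acts trivially on $\AC$, we conclude that $e$ fixes $O$ pointwise. Thus $e$ fixes $D$ pointwise, and $\bar e$ fixes every root of $\Sigma_s$. Hence $\bar e=1$, which is a contradiction.

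\smallskip
\emph{Step 3.} Take $d$ as in Step 2, so that $\deg\Phi_d\leq\operatorname{rank}\Sigma$. By Step 1, (L), and the fact that $r\notin S$, some $\ell\in S$ divides $\Phi_d(q)$.

Let $X_d$ be the maximal torsion-free quotient of $X/\Phi_d(u)X$. It is a projective module over $\ZM[\zeta_d]$, with $\zeta_d$ acting as $u$. The element $\bar e$ acts on it by a linear automorphism of order $r$. The norm of $q\zeta_d-1$ is $\pm\Phi_d(q)$, so some prime ideal $\mathfrak l$ contains both $\ell$ and $q\zeta_d-1$. As $r\neq\ell$, the element $\bar e$ acts non-trivially on $X_d/\mathfrak lX_d$. This $\ell$-group is a quotient of $X/(qu-1)X=\mathbf U_u(k)$, so $e$ acts non-trivially on $M$.
\end{proof}

\subsection{The group side}

\begin{The}\label{thmgroup}
The map sending a block $B$ of $\Rep^0_R(G)$ to its label and to $\delta(B)$ is a surjection onto $\QC\times\Delta$. If {\rm(L)} holds, it is a bijection.
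\end{The}

\begin{proof}
Every label occurs, labels are $\Psi$-invariant, and the restriction $\Psi\to\Delta$ is onto. So surjectivity follows from Lemma \ref{lemdelta}. Now assume (L).

\smallskip
\emph{Step 1: every $\approx$-class contains a constituent of $\RC(x,u,s)$ for some minimal triple.} Choose $(\sigma,\chi)$ in the class with $\dim\sigma$ maximal. By applying Hiss' theorem to one prime of $S$ after another, we may assume that $\chi\in\EC(x,u,s)$, where $x\in\sigma$ and $s$ is an $S'$-element. By maximality, all characters that are $S$-linked to $\chi$ are cuspidal. Proposition \ref{profinite} then shows that $s$ is non-singular in $\overline\Gf_x$. So $x$ lies on no $s$-wall, and $\chi$ is a constituent of $\RC(x,u,s)$. Finally, $x$ is generic in $\AC^u$, by (b) and maximality.

\smallskip
\emph{Step 2: for a minimal triple, all constituents of $\RC(x,u,s)$ are $S$-linked.} Since $x$ is generic, the stabilizer of $(u,s)$ in $W_x$ is $E\cap W_x$. It embeds in the component group of the centralizer of $s$ in $\overline\Gf_x^*$. So it is killed by the order of $s$, and it is contained in $E'$. Take $t$ as in Proposition \ref{prokey}. An element fixing $st$ fixes both $s$ and $t$, and $\Pi\cap W_x=1$. Hence $st$ is in general position, and Lemma \ref{lemnonsing} applies. We write $c(x,u,s)$ for the $\approx$-class of these constituents.

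\smallskip
\emph{Step 3: a $\approx$-class is determined by its label.} Let $(x,u,s)$ and $(x',u',s')$ be minimal triples with conjugate labels. A conjugating element has Frobenius-invariant image under $\kappa$, so it lies in $W_\aff\Omega$. By (c), we may assume that $s'=s$ and $W_su'=W_su$. After conjugating by $W_s$, we may assume further that $x$ and $x'$ lie in the same $s$-alcove. Both $u$ and $u'$ stabilize this $s$-alcove, so $u=u'$.

No $s$-wall contains $\AC^u$, so $(y,u,s)$ is minimal for every generic $y\in\AC^u$. Let $z\in\AC^u$ be arbitrary. By (b), the constituents of $\RC(z,u,s)$ lie in $c(y,u,s)$ for every generic $y$ near $z$. So $y\mapsto c(y,u,s)$ extends to a locally constant function on the connected space $\AC^u$. Thus $c(x,u,s)=c(x',u,s)$, and we conclude by Step 1.

\smallskip
\emph{Step 4: every $\psi\in\Psi$ that is trivial on $\Pi$ fixes every block.} By Lemma \ref{lemDL}(3), we may assume that $\psi$ is an $S'$-element. As $\Psi$ is abelian, it is enough to find one fixed block in each orbit. Take a minimal triple for the orbit, with $x$ in a facet $\sigma\subset\overline{\mathfrak a}^{\,\Fr}$, and take $t$ as in Step 2. Then $\pi:=\RC(x,u,st)$ is irreducible and cuspidal \cite[Thm.~8.3]{DeLu}, and its label is $(W_su,s)$.

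Let $g\in G^1_\sigma$ stabilize $\pi$, and put $\omega=\kappa(g)$. Since $\sigma$ is open in $\AC^u$, the element $\omega$ fixes $\AC^u$ pointwise. By (c) and the orthogonality relations \cite[Thm.~6.8]{DeLu}, some $e\in W_x\omega$ commutes with $u$ and fixes $st$. Then $e\in E$. Its $S'$-part fixes $t$, so it lies in $\Pi$. Hence $\psi(\omega)=1$.

Any $\pi^1\in\Irr(G^1_\sigma)$ containing $\pi$ is induced from the stabilizer of $\pi$, so $\pi^1\otimes\psi\simeq\pi^1$. By Lemma \ref{lemDL}(2), $\psi$ fixes a Bernstein block in the given orbit. Hence it fixes the $R$-block that contains it.

\smallskip
By Step 3, the blocks with a given label form a single $\Psi$-orbit. By Step 4 and Lemma \ref{lemdelta}, the map $\delta$ is injective on this orbit.
\end{proof}

\subsection{The dual group side}\label{secdual}

Let $\HT$ be the torus of the pinning of $\HG$. We identify $X^*(\HT)$ with $X_*(\Tf)$ in an $I_F$-equivariant way. The two actions of $\Fr$ then differ by an element of $W_0$, which has no effect on the sets defined below.

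Put $\HH:=(\HG^{P_F})^\circ$ and $\HT_H:=(\HT^{P_F})^\circ$. We use the following results from \cite[Lemma 3.7.2, Thm.~3.7.3 and its proof]{DL}, which only involve the $L$-group.
\begin{itemize}
\item The group $\HH$ is split reductive. It has a $W_F$-stable pinning with torus $\HT_H$, and $\HG^{P_F}=\HT^{P_F}\HH$.
\item The group $\Delta$, acting through unramified central cocycles, permutes simply transitively the connected components of $\Zt/\HG$ over $\Zp$.
\item The principal component is $Y/N$, where $Y:=Z^1(W_F^0/P_F,\HH)$ and $\HH\subset N\subset\HG^{P_F}$.
\end{itemize}

The scheme $Y$ is flat over $\Zp$ \cite{DHKM}. Its points are the pairs $(t,f)\in\HH\tau\times\HH\Fr$ such that $ftf^{-1}=t^q$. The $\tau$-fixed subgroup of the Weyl group of $\HH$ is $W_0$.

Put $\mathbf D:=\Hom(X,\mathbb G_m)$. The map $X\to X^*(\HT_H)^\tau$ is injective, and its cokernel is a finite $p$-group. So the natural map $(\HT_H)_\tau\to\mathbf D$ is an isogeny of $p$-power degree. Together with the twisted Chevalley isomorphism \cite[Prop.~6.6]{DHKM}, it defines a morphism
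\[ \operatorname{inv}:Y\longrightarrow\mathbf D/\!/W_0 . \]
It sends $(t_0\tau,f)$, for $t_0\in\HT_H$, to the orbit of the image $s$ of $t_0$ in $\mathbf D$. It is $N$-invariant, since $X$ kills $y\tau(y)^{-1}$ for all $y\in\HT^{P_F}$.

For $w\in W_0$, let $n_w\in\HH$ be its Tits lift, which is fixed by $\tau$. Let $Y_w\subset Y$ be the subscheme of pairs $(t_0\tau,t_1n_w\Fr)$ with $t_0,t_1\in\HT_H$. It is the diagonalizable group defined by the equation
\begin{equation}\label{eqYw}
w\Fr(t_0)\cdot t_1\tau^q(t_1)^{-1}=t_0\,\tau(t_0)\cdots\tau^{q-1}(t_0).
\end{equation}

\begin{Lem}\label{lemYw}\leavevmode
\begin{enumerate}
\item For a point of $Y_w(\Qb)$, the class of $t_0$ in $(\HT_H)_\tau$ has finite order prime to $p$. The map $(t_0,t_1)\mapsto s$ sends $Y_w(\Qb)$ onto $\{s: w\Fr\cdot s=s^q\}$, and the component group of its kernel is an $S$-group.
\item Every point of $Y(\Qb)$ is connected, inside $Y_{\Qb}$, to a point of some $Y_w$ that has the same invariant.
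\end{enumerate}
\end{Lem}

\begin{proof}
(1) The automorphisms $\tau$ and $\tau^q$ of $\HT_H$ generate the same finite group. So \eqref{eqYw} can be solved for $t_1$ if and only if the class $\tilde s$ of $t_0$ satisfies $w\Fr\cdot\tilde s=\tilde s^q$. Any solution of this equation has finite order prime to $p$, and so has any solution in $\mathbf D$. Hence the isogeny above is bijective on solutions.

A point of the kernel can be conjugated by the connected group $\HT_H$ to a point with $t_0=1$ and $t_1\in\HT_H^\tau$. The character group of $\HT_H^\tau$ is the quotient of $\Lambda$ by its $p$-primary torsion. So $\pi_0(\HT_H^\tau)$ is an $S$-group, by (C).

(2) Let $t=t_{\rm ss}t_{\rm u}$ be the Jordan decomposition. The family $(t_{\rm ss}\exp(z\log t_{\rm u}),f)$, for $z\in\mathbb A^1$, reduces us to the case where $t$ is semisimple. After conjugation we then have $t\in\HT_H\tau$. The torus $(\HT_H^\tau)^\circ$ is maximal in the connected centralizer $Z_{\HH}(t)^\circ$, and its centralizer in $\HH$ is $\HT_H$ \cite[\S1.1]{KS}.

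We have $Z_{\HH}(t)\subset Z_{\HH}(t^q)=fZ_{\HH}(t)f^{-1}$, so $f$ normalizes $Z_{\HH}(t)^\circ$. By moving $f$ inside the connected set $fZ_{\HH}(t)^\circ$, we can make it normalize $(\HT_H^\tau)^\circ$. It then has the form $t_1n_w\Fr$ with $w\in W_0$.
\end{proof}

A point of $Y_w(\Qb)$ is \emph{reduced} if $s$ is an $S'$-element. We use the same word for its translates by unramified central cocycles.

\begin{Lem}\label{lemcent}
Let $\varphi=(t,f)\in Y_w(\Qb)$ be reduced, and let $\HG_\varphi$ be the centralizer of $t$ in $\HG^{P_F}$. Then the Weyl group of $\HG_\varphi^\circ$ is $W(\Sigma_s)$, and $X^*(Z(\HG_\varphi))=\pi_s$.
\end{Lem}

\begin{proof}
We compute the weights of $\HT\cap\HG_\varphi=\HT^{I_F}$ on $\operatorname{Lie}\HG_\varphi$. Let $\alpha$ be a root of $\Tf$, with restriction $a\in\Sigma$. The $I_F$-orbit of $\alpha^\vee$ contributes a weight if and only if the stabilizer of $\alpha^\vee$ acts trivially, through $\varphi$, on the root line of $\alpha^\vee$. The pinned action of this stabilizer is by signs, and it is trivial if $a$ is indivisible \cite[\S1.3]{KS}.

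Let $m$ be the number of $P_F$-orbits in the $I_F$-orbit of $\alpha^\vee$. Let $\beta$ be the $\tau$-invariant character $\sum_{i=0}^{m-1}\tau^{-i}\alpha^\vee$ of $\HT_H$. The action through $\varphi$ differs from the pinned action by a tame character whose image is generated by $\beta(t_0)$. This root of unity has order prime to $p$, by Lemma \ref{lemYw}.

The sum of the orbit of $\alpha^\vee$ restricts on $\HT_H$ to a multiple of $\beta$ by a power of $p$. This sum equals $(2a)^\vee$ if $2a\in\Sigma$, and it equals $a^\vee$ otherwise. Recall that $s$ has odd order when $\Sigma$ is not reduced. Hence the orbit contributes only if $a\in\Sigma_s$, and it does contribute if $a\in\Sigma_s$ is indivisible. This gives the Weyl group, and it shows that the weights span $\Lambda_s$.

Modulo $\HG_\varphi^\circ$, an element of $\HG_\varphi$ normalizes $(\HT^{I_F})^\circ$, and it then induces an element of $W_0$ which fixes $s$. By \eqref{eqstab}, we get $\HG_\varphi=\HT^{I_F}\HG_\varphi^\circ$. So the center of $\HG_\varphi$ is the common kernel of the weights in $\HT^{I_F}$, and its character group is $\Lambda/\Lambda_s$.
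\end{proof}

Let $\OC$ be the set of $W_0$-orbits of $S'$-elements $s\in\mathbf D(\Qb)$ such that $s^q\in W_0\Fr\cdot s$.

\begin{The}\label{thmdual}
The connected components of $\Zt\otimes R$ are parametrized by $\OC\times\Delta$. Each of them contains a reduced parameter.
\end{The}

\begin{proof}
It is enough to show that the $S'$-part of $\operatorname{inv}$ induces a bijection $\pi_0(Y_R)\to\OC$.

By Lemma \ref{lemYw}, $\operatorname{inv}$ takes finitely many values on $Y(\Qb)$, and their $S'$-parts fill $\OC$. By flatness, $\operatorname{inv}$ maps $Y_R$ into the union of the closures of these values. Two such closures can only meet in some characteristic $\ell\in S$, and then the two orbits have the same $\ell'$-part. So $Y_R$ is a disjoint union of non-empty open subsets indexed by $\OC$. By flatness again, it remains to connect all the $\Qb$-points in the subset indexed by the orbit of a given $s$.

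By Lemma \ref{lemYw}(2) and conjugation, we need only consider points of the various $Y_w$ whose image in $\mathbf D$ has $S'$-part equal to $s$. For a fixed $w$, two such points differ by an $S$-element of $\pi_0(Y_{w,\Qb})$, by Lemma \ref{lemYw}(1). Since $\mu_{\ell^n}$ is connected over $R$ for $\ell\in S$, they lie in the same connected component of $Y_{w,R}$.

Finally, suppose that both $w$ and $w'$ occur. Then $w'=vw$ with $v\in W(\Sigma_s)$, by \eqref{eqstab}. Take a reduced point $\varphi=(t,f)\in Y_w(\Qb)$ above $s$. By Lemma \ref{lemcent}, we can lift $v$ to an element $n\in\HG_\varphi^\circ$. The connected set $\{t\}\times\HG_\varphi^\circ f\subset Y$ contains both $\varphi$ and $(t,nf)\in Y_{w'}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

Let $C$ be a component with invariant $s\in\OC$. All elements $u\in\Wt\Fr$ with $u\cdot s=s^q$ act in the same way on $\pi_s$, and we write $(\pi_s)_u$ for the coinvariants. By Lemma \ref{lemcent},
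\begin{equation}\label{eqK}
K_C=\ker\bigl((\pi_s)_u\to\pi_1(\Gf)_{W_F}\bigr)_\tors .
\end{equation}
Let $\Lambda_\ad$ be the analogue of $\Lambda$ for $\Gf_\ad$, and put $\pi_s^\ad:=\Lambda_\ad/\Lambda_s$. Let $\zeta_\Gf\in\pi_1(\Gf_\ad)_{W_F}$ be the Kottwitz invariant of $\Gf$, seen as an inner twist of its quasi-split form.

\begin{Def}\label{defrel}
The component $C$ is \emph{relevant} if $\zeta_\Gf$ lifts to a torsion element of $(\pi_s^\ad)_u$.
\end{Def}

\begin{Lem}\label{lemfibre}
The fiber of $\QC\to\OC$ above $s$ is a $K_C$-torsor if $C$ is relevant, and it is empty otherwise.
\end{Lem}

\begin{proof}
The cosets $W_su\subset\Wt\Fr$ with $u\cdot s=s^q$ form a $\pi_s$-torsor. So their conjugacy classes under the stabilizer of $s$ form a $(\pi_s)_u$-torsor. Such a class belongs to the fiber if and only if it meets $W_\aff\Fr$ and contains an element with a fixed point in $\AC$.

Since $\pi_s\to\pi_1(\Gf)_{I_F}$ is onto, the first condition means that the class has trivial image in $\pi_1(\Gf)_{W_F}$.

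For the second condition, let $\AC_s$ be the quotient of $\AC$ by the span of $\Sigma_s^\vee$. The group $W_s$ acts trivially on it. We may choose $u$ in its coset so that it stabilizes an $s$-alcove, and the fibers of this $s$-alcove over $\AC_s$ are bounded and convex. So the second condition means that $u$ has a fixed point in $\AC_s$. Equivalently, the translation $u^n$ of $\AC_s$ is trivial for $n$ sufficiently divisible.

Replacing $u$ by $\lambda u$ adds $\sum_{i<n}u^i(\lambda)$ to this translation. For $\lambda$ in the kernel of $(\pi_s)_u\to\pi_1(\Gf)_{W_F}$, this sum vanishes on $\AC_s$ exactly when $\lambda$ is torsion. By \eqref{eqK}, the fiber is therefore empty or a $K_C$-torsor.

Whether it is empty can be tested in the Iwahori--Weyl group of $\Gf_\ad$. There we have $\Fr=\omega\Fr^*$, where $\omega$ represents $\zeta_\Gf$ and $\Fr^*$ is the Frobenius of the quasi-split form. The latter fixes a special point of $\AC$. So some $u^*\in W_\aff\Fr^*$ fixes this point and satisfies $u^*\cdot s=s^q$. For $\lambda\in(\pi_s^\ad)_u$, the class of $\lambda u^*$ satisfies the first condition if and only if $\lambda$ lifts $\zeta_\Gf$. It satisfies the second if and only if $\lambda$ is torsion.
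\end{proof}

Theorem \ref{thmB} follows from Theorems \ref{thmgroup} and \ref{thmdual} and from Lemma \ref{lemfibre}. The factor attached to an element of $\QC\times\Delta$ is the product of the blocks above it.

For Theorem \ref{thmA}, take $R=\Zp$. Then (C) and (L) hold, and the only label is $(W_\aff\Fr,1)$. So the blocks and the components are both parametrized by $\Delta$, equivariantly for twisting and with the stated base points. If $\Gf$ is tamely ramified, then $\Lambda$ has no $p$-torsion and $\Delta=1$.

For Corollary \ref{corsmall}, let $\Gf$ be semisimple. The group $\Lambda_\tors$ embeds in $\pi_1(\Gf)_{I_F}$, which is a quotient of $\pi_1(\Gf)$, and $X^*(\Af)/\ZM\Sigma$ is a quotient of $X^*(Z(\Gf))$. So their orders divide the connection index of the absolute root system. In both cases of the corollary, it follows that (C) holds and that $\NC(\Gf)\subset S$.

\subsection{Proof of Theorem \ref{thmC}}

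Theorem \ref{thmB} shows that (2) implies (1). Conversely, suppose that $r\Phi_d(q)$ is invertible in $R$ for some power $d>1$ of a prime $r$. Let $D$ be a central division algebra of degree $d$ over $F$, and let $G=D^\times/F^\times$. This group is adjoint and splits over $F^{\rm nr}$, so (C) holds and $\Delta=1$.

The representations of $G$ of depth $0$ are those of the finite group
\[ \Gamma=(\FM_{q^d}^\times/\FM_q^\times)\rtimes\operatorname{Gal}(\FM_{q^d}/\FM_q). \]
Let $\Gamma_1\subset\FM_{q^d}^\times/\FM_q^\times$ be the subgroup of order $\Phi_d(q)=(q^d-1)/(q^{d/r}-1)$. The Galois subgroup of order $r$ acts trivially on the quotient by $\Gamma_1$. Together with $\Gamma_1$, it thus generates a normal subgroup of $\Gamma$ of order $r\Phi_d(q)$.

The averaging idempotent of this subgroup is central in $R\Gamma$. It separates the trivial character from a faithful character of the Galois group. Both characters have the label $(W_\aff\Fr,1)$, so the corresponding factor is not a block. \qed

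\begin{Rem}
The primes $2$, $3$ and $5$ are also needed for split groups. Let $\Gf$ be split adjoint of type $B_2$, $G_2$ or $E_8$, and let $r=2$, $3$ or $5$ accordingly. Let $x$ be a hyperspecial vertex, and let $\rho$ be the cuspidal unipotent character $\theta_{10}$, $G_2[\theta]$ or $E_8[\zeta]$ of $\overline G_x$. Up to a power of $q$, the ratio $|\overline G_x|/\rho(1)$ is the value at $q$ of
\[ 2\Phi_2^2\Phi_4,\qquad3\Phi_3\Phi_6,\qquad5\Phi_5^2\Phi_{10}^2\Phi_{15}\Phi_{20}\Phi_{30}, \]
respectively. At $1$, these polynomials take the values $16$, $9$ and $125$. So if $r\notin S$ and $q\equiv1$ modulo every $\ell\in S$, then $\rho$ has defect zero for all $\ell\in S$. The $\approx$-class of $(x,\rho)$ is then its conjugacy class, and the factor with label $(W_\aff\Fr,1)$ is not a block.
\end{Rem}

\subsection{Positive depth}\label{secdepth}

Suppose that $\Gf$ is tamely ramified, and that $p$ is odd and does not divide the order of its absolute Weyl group $W$. Dat and Fintzen \cite{DF} construct an equivalence
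\[ \Rep_R(G)\simeq\prod_{(\phi,I)}\Rep^0_R(G_{\phi,I}). \]
Here $(\phi,I)$ runs over their extended wild inertia parameters, and each $\Gf_{\phi,I}$ is a tame twisted Levi subgroup of $\Gf$. Over $\Zp$, these factors are blocks by \cite{DL}.

\begin{Cor}
Assume further that $\Gf$ splits over $F^{\rm nr}$, that {\rm(C)} holds, and that $\NC(\Gf)\subset S$. Then the blocks of $\Rep_R(G)$ are parametrized by the quadruples $(\phi,I,C,\alpha)$, where $(C,\alpha)$ is a pair as in Theorem \ref{thmB} for the group $\Gf_{\phi,I}$.
\end{Cor}

\begin{proof}
Let $\Mf=\Gf_{\phi,I}$. We check that $\Mf$ satisfies (C) and that $\NC(\Mf)\subset S$. If $\Gf$ has only factors of inner type $A$, then so has $\Mf$. If the root system of $\Mf$ over $F^{\rm nr}$ has an exceptional component, or one of type $E_8$, then so has that of $\Gf$. It remains to bound the torsion groups.

Now let $\Af$, $\Tf$ and $\Sigma$ be attached to $\Mf$. Since $\Gf$ splits over $F^{\rm nr}$, inertia acts on $X_*(\Tf)$ through $W$. Let $W'\subset W$ be generated by its image and by the Weyl group of $\Mf$. The groups $\pi_1(\Mf)_{I_F}$ and $X^*(\Af)/\ZM\Sigma$ are quotients of $X_*(\Tf)_{W'}$ and $X^*(\Tf)_{W'}$, respectively, by finite subgroups. Moreover, $\Lambda_\tors$ embeds in $\pi_1(\Mf)_{I_F}$. So it suffices to show that these two groups of coinvariants have no $r$-torsion for $r\notin S$.

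Such a prime $r$ is good for $\Gf$, and it divides neither $|\pi_1(\Gf_{\rm der})|$ nor $|\pi_1(\HG_{\rm der})|$. Let $z\in\HT(\mathbb C)$ have $r$-power order. Its centralizer is then a Levi subgroup, and $z$ lies in the connected center of this Levi subgroup. If $W'$ fixes $z$, it therefore fixes pointwise a subtorus containing $z$. So $\pi_0(\HT(\mathbb C)^{W'})$ has order prime to $r$, which is the claim for $X_*(\Tf)_{W'}$. The same argument for the dual root datum treats $X^*(\Tf)_{W'}$.
\end{proof}

\end{document}
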